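\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\R)}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\sll}{\mathfrak{sl}_2}
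\newcommand{\Heis}{\mathrm{Heis}(3)}
\newcommand{\Gh}{\hat{\Gamma}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}

\title[Contact partially hyperbolic diffeomorphisms]{A short proof of the classification of contact partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mion-Mouton's classification of the partially hyperbolic diffeomorphisms of closed three-manifolds with smooth invariant distributions and with $E^s\oplus E^u$ contact. Up to finite powers and coverings, they are time-maps of algebraic contact-Anosov flows or affine automorphisms of Heisenberg nil-manifolds. The proof rests on an invariant linear connection, whose curvature is controlled by the change of variables formula. It also shows that the original hypothesis on the non-wandering set is unnecessary.
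\end{abstract}

\maketitle

\section{Introduction}

The invariant distributions of a hyperbolic dynamical system are, as a rule, not smooth. When they are, their Lie brackets produce invariant tensors, many of which are forced to vanish by the contraction. One then expects the system to come from a Lie group. For flows in dimension three this was confirmed by Ghys, whose result reads as follows in the contact case.

\begin{theorem}[\cite{ghys}]
Consider an Anosov flow on a closed connected three-manifold, whose stable and unstable distributions are smooth and span a contact distribution. Up to finite coverings, it is smoothly orbit equivalent to the geodesic flow of a closed hyperbolic surface.
\end{theorem}

Mion-Mouton established in \cite{mm} the counterpart of this theorem for partially hyperbolic diffeomorphisms without wandering points. The new difficulty is that a diffeomorphism, unlike a flow, comes with no invariant contact form and no invariant volume. The purpose of this paper is to give a short and elementary proof of his classification.

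\subsection{Principal results}

Let $f$ be a diffeomorphism of a closed Riemannian three-manifold $M$.

\begin{definition}
An $f$-invariant line field $E$ is \emph{uniformly contracted} if, for some $N\geq1$, we have $\norm{\D_xf^N|_E}<1$ at every point $x$. It is \emph{uniformly expanded} if it is uniformly contracted by $f^{-1}$. The diffeomorphism $f$ is \emph{partially hyperbolic} if $\T M=E^s\oplus E^u\oplus E^c$ for three continuous invariant line fields such that $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and, for some $N\geq1$ and every $x$,
\[
\norm{\D_xf^N|_{E^s}}<\norm{\D_xf^N|_{E^c}}<\norm{\D_xf^N|_{E^u}}.
\]
\end{definition}

Two families of examples occur, for which we keep the terminology of \cite{mm}. Let $\tilde{A}=\{a^t\}_{t\in\R}$ be the one-parameter subgroup of $\SLt$ with generator $\mathrm{diag}(1,-1)$, and let $\SLt\times\tilde{A}$ act on $\SLt$ by $(g,a)\cdot x=gxa$. Let $\Gamma$ be the graph of a morphism from a cocompact lattice of $\SLt$ to $\tilde{A}$, and suppose that the action of $\Gamma$ is free, proper and cocompact. The flow induced on $\Gamma\backslash\SLt$ by the right translations $R_{a^t}$ is called an \emph{algebraic contact-Anosov flow}.

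For the second family, write the Heisenberg group $\Heis$ as $\R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').
\]
It has the automorphisms $\varphi_{\lambda,\mu}(x,y,z)=(\lambda x,\mu y,\lambda\mu z)$, for $\lambda,\mu\in\R^*$. Suppose that $\abs{\lambda}<1<\abs{\mu}$ or $\abs{\mu}<1<\abs{\lambda}$, and that $h\varphi_{\lambda,\mu}(\Delta)h^{-1}=\Delta$ for a cocompact lattice $\Delta$ and some $h\in\Heis$. The map induced by $L_h\circ\varphi_{\lambda,\mu}$ on the \emph{nil-$\Heis$-manifold} $\Delta\backslash\Heis$ is called a \emph{partially hyperbolic affine automorphism}.

\begin{theoremintro}\label{thmA}
Let $f$ be a smooth partially hyperbolic diffeomorphism of a closed connected three-manifold $M$. Suppose that $E^s$, $E^u$ and $E^c$ are smooth, and that $E^s\oplus E^u$ is contact. Then one of the following holds.
\begin{enumerate}
\item Some positive power of $f$ is a non-zero time-map of a smooth Anosov flow on $M$. If $E^s$ is orientable, this flow is smoothly conjugate to an algebraic contact-Anosov flow. Otherwise, the same is true of its lift to the double covering that orients $E^s$.
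\item Through a smooth covering of order at most $4$, the map $f$ lifts to a partially hyperbolic affine automorphism of a nil-$\Heis$-manifold.
\end{enumerate}
\end{theoremintro}

This is \cite[Theorem A]{mm} without the hypotheses that $M$ is orientable and that the non-wandering set $NW(f)$ is all of $M$, and with one necessary correction.

\begin{remark}\label{remorientation}
The double covering in the first alternative is absent from the statement in \cite{mm}, but it cannot be omitted. Let $f$ be the time-one map of the geodesic flow of a closed \emph{non-orientable} hyperbolic surface $S$. It preserves a volume form on $M=\T^1S$, and satisfies all the hypotheses of \cite[Theorem A]{mm}. The stable and unstable lines at $v\in\T^1S$ project isomorphically onto $v^\perp$, and every loop of $S$ lifts to a loop of $\T^1S$. Hence $E^s$ and $E^u$ are not orientable, whereas they are for the algebraic flows defined above. The second alternative fails too, since $\pi_1(M)$ is not virtually nilpotent. This case is missed in \cite[\S 8.1.2]{mm}, where the orientability of $M$ is used to exclude holonomy elements reversing both $E^s$ and $E^u$, although these preserve the orientation.
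\end{remark}

The second theorem of \cite{mm} replaces partial hyperbolicity by a pointwise condition.

\begin{definition}
An invariant line field $E$ is \emph{weakly contracted} by $f$ if, for each $x\in M$, the sequence $\norm{\D_xf^n|_E}$ tends to $0$ as $n\to+\infty$ or as $n\to-\infty$. The direction may depend on $x$.
\end{definition}

\begin{theoremintro}\label{thmB}
Let $M$ be a closed connected three-manifold, and let $E^\alpha$, $E^\beta$, $E^c$ be smooth line fields with $\T M=E^\alpha\oplus E^\beta\oplus E^c$ and $E^\alpha\oplus E^\beta$ contact. Let $f$ be a smooth diffeomorphism preserving each of them, and assume one of the following.
\begin{enumerate}
\item[(a)] $E^\alpha$ and $E^\beta$ are weakly contracted, and $f$ has a dense orbit or, more generally, $NW(f)=M$.
\item[(b)] Each of $E^\alpha$ and $E^\beta$ is uniformly contracted or uniformly expanded.
\end{enumerate}
Then $f$ is partially hyperbolic, with central distribution $E^c$ and $\{E^s,E^u\}=\{E^\alpha,E^\beta\}$. It therefore satisfies the conclusion of Theorem \ref{thmA}.
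\end{theoremintro}

With the correction of Remark \ref{remorientation}, this contains Theorem B and Corollary 8.2 of \cite{mm}.

Related classifications are known under other assumptions. Carrasco, Pujals and Rodriguez Hertz \cite{cprh}, and then Allout and Moghaddamfar \cite{am}, treat the diffeomorphisms whose differential is constant in a suitable frame. Falbel, Mion-Mouton and Veloso \cite{fmv} study the situation where a contact form is preserved. More recently, Leguil, Xu and Zhang \cite{lxz} obtained a classification under much weaker regularity when $f$ preserves a volume, using normal forms and deep results on accessibility classes and central foliations. We use none of these results.

\subsection{An invariant connection}

The proof of \cite{mm} starts from the Cartan geometry of the pair $(E^s,E^u)$, modelled on the flag space of $\R^3$. Its flatness is obtained from Gromov's open-dense orbit theorem and a theorem of Tresse. The possible Killing algebras are then classified inside $\mathfrak{sl}_3$, local homogeneity is extended from a dense open set to $M$, and the developing map is shown to be a covering. Finally, the quotients are identified through results of Fried--Goldman \cite{fg}, Kulkarni--Raymond \cite{kr}, Salein, Tholozan, Zeghib and Ma\~n\'e.

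We use the line field $E^c$ from the start. The Lie bracket identifies it with $E^s\otimes E^u$, and this has two consequences. First, $E^s$ and $E^u$ carry invariant linear connections, whose curvatures are $f$-invariant two-forms. Second, the Jacobian of $f$ is determined by the stable and unstable rates, and the change of variables formula shows that every invariant two-form has $E^c$ in its kernel (Lemma \ref{lemforms}). This is the key step: it yields the local model at every point, without any recurrence. The quotients are then identified by looking at the commutators of the group of all lifts of iterates of $f$. Beyond textbook facts, the only result we use is Palais' theorem on the integration of Lie algebras of vector fields.

Several ingredients have a history. The connection is an analogue of Kanai's \cite{kanai}, and a canonical connection for such triples of line fields was constructed by Falbel and Veloso \cite[\S 2]{fv}. Avoiding Gromov's theorem by showing directly that curvature components vanish is the strategy of \cite{fmv}, whose authors suggest extending it to these triples. Deducing completeness along stable and unstable leaves from the contraction is a classical idea (see \cite{bfl} and \cite[\S 7]{mm}), and Palais' theorem is used for a similar purpose in \cite{am}. Our discreteness argument is in the spirit of those of Zassenhaus and Auslander, and the homological test for cocompactness is standard for proper actions. Lastly, Lemma \ref{lemweak} is a rank-one variant of the hyperbolicity criteria of Sacker--Sell \cite{ss}, Selgrade \cite{selgrade} and Ma\~n\'e \cite{mane}.

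\subsection{Organization of the paper}

Section \ref{secstructures} contains the vanishing lemmas and the construction of the connection. In Section \ref{seclocal} we obtain a frame of the universal cover that spans a Lie algebra, and in Section \ref{seccomplete} we identify this cover with the corresponding Lie group. The proof of Theorem \ref{thmA} ends in Paragraph \ref{parA}. Theorem \ref{thmB} is deduced from it in Paragraph \ref{parB}.

\subsection*{Conventions and notations}

All objects are $\mathcal{C}^\infty$ unless stated otherwise. A function or tensor on $M$ and its lift to the universal cover $\Mt$ are denoted by the same letter. The Lie algebra of a Lie group is that of its left-invariant vector fields, and $L_h$ and $R_h$ are the left and right translations by $h$. For a one-form $\sigma$, we use the formula $d\sigma(U,V)=U\cdot\sigma(V)-V\cdot\sigma(U)-\sigma([U,V])$.

\section{Enhanced Lagrangian contact structures}\label{secstructures}

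\subsection{Adapted frames}\label{parframes}

Let $\T M=E^\alpha\oplus E^\beta\oplus E^c$ be a splitting into line fields with $E^\alpha\oplus E^\beta$ contact. Such a triple is called an \emph{enhanced Lagrangian contact structure} in \cite{mm}.

\begin{definition}
A local frame $(X,Y,Z)$ is \emph{adapted} if $X$ spans $E^\alpha$, $Y$ spans $E^\beta$, and $Z$ is the component of $[X,Y]$ along $E^c$. Its dual coframe is denoted by $(\alpha,\beta,\theta)$.
\end{definition}

The contact condition says that this component does not vanish, so adapted frames exist locally. If $(X,Y,Z)$ is one of them, the others on the same domain are the frames
\begin{equation}\label{eqchange}
(pX,\,qY,\,pqZ),\qquad\text{with dual coframe}\quad(p^{-1}\alpha,\,q^{-1}\beta,\,(pq)^{-1}\theta),
\end{equation}
where $p$ and $q$ are non-vanishing functions. We can therefore fix a Riemannian metric on $M$ for which the three line fields are orthogonal and $\norm{Z}=\norm{X}\,\norm{Y}$ in every adapted frame. Since $M$ is compact, the dynamical hypotheses of our theorems do not depend on the metric.

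Let $f$ be a diffeomorphism preserving the three line fields. For $n\in\Z$, put
\[
s_n(x)=\norm{\D_xf^n|_{E^\alpha}},\qquad u_n(x)=\norm{\D_xf^n|_{E^\beta}}.
\]
Since $f$ sends adapted frames to adapted frames, we have
\begin{equation}\label{eqjac}
\norm{\D f^n|_{E^c}}=s_nu_n\qquad\text{and}\qquad\abs{\Jac f^n}=s_n^2u_n^2.
\end{equation}

\subsection{Two vanishing lemmas}

From here to the end of Paragraph \ref{parA}, $f$ is as in Theorem \ref{thmA} and $(E^\alpha,E^\beta)=(E^s,E^u)$. Thus $s_n$ and $u_{-n}$ tend uniformly to $0$ as $n\to+\infty$, while $s_{-n}$ and $u_n$ tend uniformly to $+\infty$.

\begin{lemma}\label{lemtorsion}
In every adapted frame, $\beta([Z,X])=0$ and $\alpha([Z,Y])=0$.
\end{lemma}
\begin{proof}
The change of frame \eqref{eqchange} multiplies $\beta([Z,X])$ by $p^2$. Hence $Q=\beta([Z,X])\,\alpha^2$ does not depend on the frame, and defines an $f$-invariant quadratic form on the bundle $E^s$. For $v\in E^s$ we get $Q(v)=Q(\D f^n(v))\to0$ as $n\to+\infty$, so $Q=0$. The second equality is proved in the same way with $E^u$ and $f^{-1}$.
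\end{proof}

\begin{lemma}\label{lemforms}
Every $f$-invariant two-form $\Omega$ on $M$ has $E^c$ in its kernel.
\end{lemma}
\begin{proof}
Let $w=\abs{\Omega(X,Z)}$, computed in adapted frames of unit vectors. This is a continuous function on $M$, and the invariance of $\Omega$ gives $w=(w\circ f^n)\,s_n^2u_n$. Multiply by $u_n$ and integrate against the Riemannian measure. By \eqref{eqjac},
\[
\int_M w\,u_n=\int_M(w\circ f^n)\,\abs{\Jac f^n}=\int_M w.
\]
The left-hand side tends to $0$ as $n\to-\infty$, so $w=0$. Exchanging the roles of $E^s$ and $E^u$ and letting $n\to+\infty$ gives $\Omega(Y,Z)=0$.
\end{proof}

\subsection{Connection and curvature forms}

\begin{proposition}\label{propconnection}
For each adapted frame, there is a unique pair of one-forms $(\omega_s,\omega_u)$ such that
\begin{equation}\label{eqstructure}
d\alpha=\alpha\wedge\omega_s,\qquad d\beta=\beta\wedge\omega_u,\qquad d\theta=\theta\wedge(\omega_s+\omega_u)-\alpha\wedge\beta.
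\end{equation}
The pair associated with the frame \eqref{eqchange} is $(\omega_s+dp/p,\ \omega_u+dq/q)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemtorsion}, $d\alpha(Y,Z)=0$. The first equation therefore amounts to prescribing $\omega_s(Y)$ and $\omega_s(Z)$. Likewise, the second amounts to prescribing $\omega_u(X)$ and $\omega_u(Z)$. Since $d\theta(X,Y)=-1$, the third amounts to prescribing $\omega_s+\omega_u$ on $X$ and on $Y$. This determines the two remaining values $\omega_s(X)$ and $\omega_u(Y)$. The last claim follows by differentiating the coframe in \eqref{eqchange}.
\end{proof}

The forms $\omega_s$ and $\omega_u$ thus define linear connections on $E^s$ and $E^u$. Their curvatures
\[
\Omega_s=d\omega_s\qquad\text{and}\qquad\Omega_u=d\omega_u
\]
do not depend on the frame, and are two-forms on $M$. They are $f$-invariant because, by uniqueness, the pullback of a frame by $f$ has the pair $(f^*\omega_s,f^*\omega_u)$.

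\section{Local model of the structure}\label{seclocal}

\subsection{An invariant primitive of the curvature}

By \eqref{eqchange}, the expression
\[
\eta=-\Omega_s(X,Y)\,\theta
\]
does not depend on the adapted frame. It defines an $f$-invariant one-form on $M$.

\begin{lemma}\label{lemeta}
We have $\Omega_s=d\eta$ and $\Omega_u=-d\eta$.
\end{lemma}
\begin{proof}
The three forms $\Omega_s$, $\Omega_u$ and $d\eta$ are invariant, so by Lemma \ref{lemforms} it suffices to compare their values on $(X,Y)$. First, $d\eta(X,Y)=-\eta([X,Y])=\Omega_s(X,Y)$. Next, with $\omega=\omega_s+\omega_u$, the equations \eqref{eqstructure} give
\[
d(\alpha\wedge\beta)=-\alpha\wedge\beta\wedge\omega=d\theta\wedge\omega.
\]
The differential of the third equation in \eqref{eqstructure} thus reduces to $\theta\wedge d\omega=0$, which means that $(\Omega_s+\Omega_u)(X,Y)=0$.
\end{proof}

\subsection{Normal frames}

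We call an adapted frame of $\Mt$ \emph{normal} if it is globally defined and satisfies $\omega_s=\eta$ and $\omega_u=-\eta$.

\begin{proposition}\label{propnormal}
There is a normal frame $(X,Y,Z)$, and the normal frames are exactly the $(\lambda X,\mu Y,\lambda\mu Z)$ with $\lambda,\mu\in\R^*$. The function $\kappa=\eta(Z)$ is constant, and
\begin{equation}\label{eqbrackets}
[X,Y]=Z,\qquad[Z,X]=\kappa X,\qquad[Z,Y]=-\kappa Y.
\end{equation}
\end{proposition}
\begin{proof}
Since $\Mt$ is simply connected, its line fields are orientable and it has a global adapted frame. By Lemma \ref{lemeta}, the forms $\eta-\omega_s$ and $-\eta-\omega_u$ are closed. They are thus equal to $dp/p$ and $dq/q$ for non-vanishing functions $p$ and $q$, unique up to constant factors. The first claim now follows from Proposition \ref{propconnection}.

In a normal frame we have $\eta=\kappa\theta$, and \eqref{eqstructure} becomes
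\[
d\alpha=\kappa\,\alpha\wedge\theta,\qquad d\beta=-\kappa\,\beta\wedge\theta,\qquad d\theta=-\alpha\wedge\beta,
\]
which is the dual form of \eqref{eqbrackets}. Lemma \ref{lemforms} gives $0=d\eta(Z,\cdot)=(Z\cdot\kappa)\,\theta-d\kappa$. Hence $X\cdot\kappa=Y\cdot\kappa=0$, and then $Z\cdot\kappa=[X,Y]\cdot\kappa=0$.
\end{proof}

We fix a normal frame $(X,Y,Z)$. After rescaling it, we may assume that $\kappa=0$ or $\kappa=2$.

Let $\Gamma$ be the group of deck transformations of $\Mt$, let $\ft$ be a lift of $f$, and let $\Gh=\langle\Gamma,\ft\rangle$ be the group of all lifts of iterates of $f$. The subgroup $\Gamma$ is normal in $\Gh$, with cyclic quotient. Since $\Gh$ preserves $\eta$, it sends normal frames to normal frames. There are thus two morphisms $\lambda,\mu\colon\Gh\to\R^*$ such that
\begin{equation}\label{eqcharacters}
g_*X=\lambda(g)X,\qquad g_*Y=\mu(g)Y,\qquad g_*Z=\lambda(g)\mu(g)Z.
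\end{equation}
Applying $\eta$ to the last equality shows that $\lambda\mu=1$ when $\kappa=2$. Taking norms in the first two, we obtain for every lift $g$ of $f^n$ and every $x\in\Mt$:
\begin{equation}\label{eqnorms}
\abs{\lambda(g)}\,\norm{X(gx)}=s_n(x)\norm{X(x)},\qquad\abs{\mu(g)}\,\norm{Y(gx)}=u_n(x)\norm{Y(x)}.
\end{equation}

\section{Completeness of the structure}\label{seccomplete}

The fields $X$ and $Y$ need not descend to $M$, so their completeness requires an argument.

\begin{lemma}\label{lemcomplete}
The vector fields $X$ and $Y$ are complete.
\end{lemma}
\begin{proof}
Let $\tau(x)\in(0,+\infty]$ be the largest $\tau$ such that the integral curve of $X$ through $x$ is defined on $(-\tau,\tau)$, and put $r=\tau\norm{X}$. By \eqref{eqcharacters} we have $\tau(gx)=\abs{\lambda(g)}\tau(x)$, so \eqref{eqnorms} gives
\[
r(gx)=s_n(x)\,r(x)\qquad\text{for every lift $g$ of $f^n$.}
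\]
Taking $n=0$ shows that $r$ is $\Gamma$-invariant. It is also bounded away from $0$ near each point. As $M$ is compact, there is $\varepsilon>0$ with $r\geq\varepsilon$ on $\Mt$. Then $r(x)\geq\varepsilon/s_n(x)$ for all $n$, and so $r(x)=+\infty$. The proof for $Y$ is the same, with $u_n$ in place of $s_n$.
\end{proof}

We use the following classical result, for which see \cite[Chapter IV, Theorem III]{palais} or \cite[Proposition 8 and Theorem 9]{loos}.

\begin{theorem}[Palais]\label{thmpalais}
Let $\mathfrak{g}$ be a finite-dimensional Lie algebra of vector fields on a manifold, generated as a Lie algebra by complete vector fields. Then the simply connected Lie group with Lie algebra $\mathfrak{g}$ acts smoothly on the right on this manifold, in such a way that the flow of each $V\in\mathfrak{g}$ is $x\mapsto x\cdot\exp(tV)$.
\end{theorem}

Let $G$ be the simply connected Lie group whose Lie algebra is given by \eqref{eqbrackets}.
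\begin{itemize}
\item If $\kappa=0$, then $G=\Heis$, with $X=\partial_x$, $Y=\partial_y+x\partial_z$ and $Z=\partial_z$.
\item If $\kappa=2$, then $G=\SLt$, with
$X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$Y=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and
$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\end{itemize}
For $\lambda,\mu\in\R^*$, with $\lambda\mu=1$ in the second case, let $\varphi_{\lambda,\mu}$ be the automorphism of $G$ that sends $(X,Y,Z)$ to $(\lambda X,\mu Y,\lambda\mu Z)$. For $\Heis$, this is the notation of the introduction.

\begin{corollary}\label{corgroup}
There is a diffeomorphism between $\Mt$ and $G$ under which $X$, $Y$ and $Z$ become the corresponding left-invariant fields, and each $g\in\Gh$ becomes $L_h\circ\varphi_{\lambda(g),\mu(g)}$ for some $h\in G$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemcomplete} and Theorem \ref{thmpalais}, $G$ acts on the right on $\Mt$. Since $(X,Y,Z)$ is a frame, the stabilizers are discrete and the orbits are open, so there is a single orbit. An orbital map $G\to\Mt$ is therefore a covering, hence a diffeomorphism, and it sends the left-invariant fields to $X$, $Y$ and $Z$. By \eqref{eqcharacters}, $g\circ\varphi_{\lambda(g),\mu(g)}^{-1}$ preserves these fields. It thus commutes with all right translations, and is a left translation.
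\end{proof}

\section{Conclusion}

\subsection{End of the proof of Theorem \ref{thmA}}\label{parA}

We identify $\Mt$ with $G$, and consider
\[
\Delta=\{\gamma\in\Gamma\mid\lambda(\gamma)=\mu(\gamma)=1\}.
\]
Since $\Gh/\Gamma$ and $\R^*$ are abelian, \emph{$\Delta$ contains all the commutators of $\Gh$}. In particular, it is normal in $\Gh$. By Corollary \ref{corgroup} it consists of left translations, and it acts properly, so we also regard it as a discrete subgroup of $G$.

\subsubsection{Case of $\Heis$}

Suppose that $\kappa=0$. For each $n$, choose a lift of $f^n$ sending the identity of $G$ into a fixed compact set whose $\Gamma$-translates cover $G$. By \eqref{eqnorms}, for a large enough $n>0$ this lift $g_0$ satisfies
\begin{equation}\label{eqg0}
\abs{\lambda(g_0)}<1<\abs{\mu(g_0)}.
\end{equation}

\begin{fact}
$\Delta$ is a cocompact lattice of $\Heis$.
\end{fact}
\begin{proof}
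Let $P\subset\R^2$ be the linear span of the image of $\Delta$ under the morphism $(x,y,z)\mapsto(x,y)$. Suppose that $P\neq\R^2$. Since $g_0$ normalizes $\Delta$, the space $P$ is invariant under $\mathrm{diag}(\lambda(g_0),\mu(g_0))$. By \eqref{eqg0}, it lies in a coordinate axis. We treat the case $P\subset\{x=0\}$, the other being the same with $y$, $Y$ and $E^u$.

Each $g\in\Gh$ acts on the coordinate $x$ by an affine map of slope $\lambda(g)$, and $\Delta$ acts trivially on it. These affine maps therefore commute. So either they are all translations, or one of them has a unique fixed point $x_0$, which they then all fix. Accordingly, one of the vector fields $W=X$ or $W=(x-x_0)X$ is $\Gh$-invariant. It descends to an $f$-invariant section of $E^s$ over $M$, which is not identically zero. But then $\norm{W}\circ f^n=s_n\norm{W}$ is unbounded as $n\to-\infty$, which contradicts the compactness of $M$.

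Hence $P=\R^2$, and $\Delta$ contains two elements $\exp v$ and $\exp v'$ with independent images in $\R^2$. The automorphism of $\Heis$ that sends $(X,Y,Z)$ to $(v,v',[v,v'])$ maps the cocompact lattice of integer points, which is generated by $\exp X$ and $\exp Y$, into $\Delta$. The discrete group $\Delta$ is thus cocompact.
\end{proof}

The covering $\Delta\backslash\Heis\to M$ has a compact total space, so $\Gamma/\Delta$ is finite. The morphism $(\lambda,\mu)$ embeds this group in $(\R^*)^2$, hence in $\{\pm1\}^2$, and the covering has order at most $4$. The map $\ft=L_h\circ\varphi_{\lambda(\ft),\mu(\ft)}$ normalizes $\Delta$, which means that $h\varphi_{\lambda(\ft),\mu(\ft)}(\Delta)h^{-1}=\Delta$, and it induces a lift of $f$ to $\Delta\backslash\Heis$. Finally, $g_0\in\Gamma\ft^n$ with $n>0$, and $\abs{\lambda}=\abs{\mu}=1$ on $\Gamma$. So \eqref{eqg0} gives $\abs{\lambda(\ft)}<1<\abs{\mu(\ft)}$, and the second alternative of Theorem \ref{thmA} holds.

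\subsubsection{Case of $\SLt$}

Suppose that $\kappa=2$. Then $\lambda\mu=1$, so $Z$ and $\theta$ descend to $M$. The flow $(\phi^t)$ of $Z$ on $M$ is induced by the right translations $R_{a^t}$, and it preserves $E^s$ and $E^u$.

Let $\Gh^+=\{g\in\Gh\mid\lambda(g)>0\}$, which contains $\ft^2$, and let $\Gamma^+=\Gamma\cap\Gh^+$. The closed manifold $M^+=\Gamma^+\backslash G$ is $M$ if $E^s$ is orientable, and is the double covering that orients $E^s$ otherwise. The automorphism $\varphi_{e^{2t},e^{-2t}}$ is the conjugation by $a^t$. By Corollary \ref{corgroup}, each $g\in\Gh^+$ can thus be written
\[
g(x)=\rho(g)\,x\,\chi(g),\qquad\text{with }\rho(g)\in G\text{ and }\chi(g)\in\tilde{A}.
\]
This expression is unique because $\tilde{A}$ meets the center of $G$ trivially, so $\rho$ and $\chi$ are morphisms. The group $\Lambda=\rho(\Gh^+)$ normalizes $\Delta$, and its commutators lie in $\Delta$.

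\begin{fact}\label{factdiscrete}
$\Lambda$ is discrete in $G$.
\end{fact}
\begin{proof}
We first claim that \emph{no non-zero $v\in\sll$ satisfies $\Ad(\Lambda)v\subset\{\pm v\}$}. For such a $v$, the function $x\mapsto\abs{\tr(v\cdot\Ad(x)Z)}$ on $G$ would descend to $M^+$, and would be bounded. Since
\[
\Ad(x\exp(tX))Z=\Ad(x)Z-2t\Ad(x)X,
\]
this forces $\tr(v\cdot\Ad(x)X)=0$ for all $x$. The vectors $\Ad(x)X$ span $\sll$, so $v=0$.

Recall that a non-trivial element of $\Ad(G)\simeq\PSL$, whether elliptic, parabolic or hyperbolic, is of the form $\Ad(\exp v)$ with $v\neq0$. Its fixed vectors form the line $\R v$, and its centralizer in $\Ad(G)$ is $\Ad(\exp\R v)$. An abelian subgroup of $\Ad(G)$ therefore fixes a non-zero vector, and by the claim $\Ad(\Lambda)$ is not abelian. Consequently $\Delta$ contains a non-central element, which we write $\delta=\zeta\exp v$ with $\zeta$ central in $G$.

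Suppose that $\Lambda$ is not discrete. Its closure $\bar{\Lambda}$ is a Lie subgroup of positive dimension. It normalizes the discrete group $\Delta$, so its identity component commutes with $\delta$. The Lie algebra of $\bar{\Lambda}$ is thus $\R v$, and this line is preserved by $\Ad(\Lambda)$. By the claim, there is $h\in\Lambda$ such that $\Ad(h)v=cv$ with $0<\abs{c}<1$. The non-central elements $h^n\delta h^{-n}=\zeta\exp(c^nv)$ of $\Delta$ then converge to $\zeta$. This is impossible, because $\Delta$ is closed and discrete.
\end{proof}

\begin{fact}\label{factlattice}
The morphism $\rho$ is injective on $\Gamma^+$, and $\Gamma_0=\rho(\Gamma^+)$ is a cocompact lattice of $G$.
\end{fact}
\begin{proof}
Let $\ell=\log\norm{X}$. By \eqref{eqnorms}, $\ell\circ\gamma=\ell-\log\abs{\lambda(\gamma)}$ for $\gamma\in\Gamma$, so $d\ell$ descends to a closed one-form $\sigma$ on $M$. Since $\theta(Z)=1$ and $d\theta(Z,\cdot)=0$, the flow $(\phi^t)$ preserves the volume form $\nu=\theta\wedge d\theta$, and Stokes' formula gives
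\[
\int_M\sigma(Z)\,\nu=\int_M\sigma\wedge d\theta=0.
\]
An element of $\Gamma^+\cap\ker\rho$ is a right translation $R_{a^T}$, and $\lambda(R_{a^T})=e^{-2T}$. Hence
\[
\int_0^T\sigma(Z)\circ\phi^t\,dt=\ell\circ R_{a^T}-\ell=2T.
\]
Integrating this over $M$ gives $0=2T\int_M\nu$. So $T=0$, which proves injectivity.

By Fact \ref{factdiscrete}, $\Gamma_0$ is discrete. As $G$ is contractible, $\Gamma_0\backslash G$ and $M^+$ are aspherical manifolds with isomorphic fundamental groups, so they are homotopy equivalent. A connected three-manifold without boundary is compact if and only if its group $H_3(\,\cdot\,;\Z/2\Z)$ is non-zero. Therefore $\Gamma_0\backslash G$ is compact.
\end{proof}

By Fact \ref{factlattice}, $\Gamma^+$ is the graph of the morphism $\chi\circ(\rho|_{\Gamma^+})^{-1}\colon\Gamma_0\to\tilde{A}$. The lift of $(\phi^t)$ to $M^+$ is thus an algebraic contact-Anosov flow.

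The cocompact lattice $\Gamma_0$ has finite index in the discrete group $\Lambda$. So $\rho(\ft^n)=\rho(\gamma)$ for some even $n>0$ and some $\gamma\in\Gamma^+$. Then $\gamma^{-1}\ft^n$ is a right translation $R_{a^T}$, that is, $f^n=\phi^T$ on $M$. Since $f^n$ uniformly contracts $E^s$ and uniformly expands $E^u$, we have $T\neq0$ and the flow $(\phi^t)$ is indeed Anosov. The first alternative holds, and Theorem \ref{thmA} is proved. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{parB}

The passage from weak to uniform contraction is a general property of invariant line fields.

\begin{lemma}\label{lemweak}
Let $f$ be a diffeomorphism of a closed connected manifold $M$ with $NW(f)=M$. A continuous invariant line field $E$ that is weakly contracted is uniformly contracted or uniformly expanded.
\end{lemma}
\begin{proof}
Put $c_n(x)=\norm{\D_xf^n|_E}$. As $E$ has rank one, $c_{n+k}(x)=c_n(f^kx)\,c_k(x)$. The open sets $\{c_n<1/2\}$, for $n\in\Z$, cover $M$. So for some $N\geq1$, those with $\abs{n}\leq N$ already do. Let $C$ be a common upper bound for the functions $c_n$ with $\abs{n}\leq N$.

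For each $x\in M$, we can construct inductively integers $n_0=0,n_1,n_2,\dots$ such that $\abs{n_{j+1}-n_j}\leq N$ and $c_{n_j}(x)\leq2^{-j}$. Then $\abs{n_j}\to\infty$, and since the steps are bounded, $n_j$ tends to $+\infty$ or to $-\infty$. In the first case, given $n\geq0$, the first index $j$ with $n_j\geq n$ satisfies $n_j-n\leq N$ and $j\geq n/N$. Hence $c_n(x)\leq C2^{-n/N}$ for all $n\geq0$. In the second case, the same bound holds for $c_{-n}(x)$. Choosing $m\geq1$ with $C2^{-m/N}\leq1/2$, we see that $M$ is the union of the two closed sets
\[
M_\pm=\{x\in M\mid c_{\pm n}(x)\leq1/2\text{ for all }n\geq m\}.
\]

Their intersection lies in the open set $U=\{c_m<1\}\cap\{c_{-m}<1\}$. The identity $c_{-n}(f^nx)=1/c_n(x)$ shows that $f^m(U)$ avoids $M_-$, that $f^{-m}(U)$ avoids $M_+$, and that $f^k(M_+)$ avoids $M_-$ for $k\geq m$. In particular $f^m(U)\subset M_+$ and $f^{-m}(U)\subset M_-$, so $f^{k+m}(U)$ and $f^{-m}(U)$ are disjoint for $k\geq m$. In other words, $f^n(U)\cap U=\varnothing$ for all $n\geq3m$.

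Since $NW(f)=M$, every non-empty open set meets its images under arbitrarily large iterates. Hence $U$ is empty, and $M_+$ and $M_-$ are disjoint. By connectedness, one of them is equal to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $f$ has a dense orbit, every non-empty open set contains two distinct points of this orbit, so $NW(f)=M$. By Lemma \ref{lemweak}, hypothesis (a) therefore implies hypothesis (b).

Assume (b), and use the notations of Paragraph \ref{parframes}. By \eqref{eqjac}, the integral $\int_Ms_n^2u_n^2$ equals the volume of $M$ for every $n\in\Z$. So $E^\alpha$ and $E^\beta$ can be neither both contracted nor both expanded. Up to exchanging them, $s_n<1<u_n$ on $M$ for all large $n$, and then
\[
s_n<s_nu_n=\norm{\D f^n|_{E^c}}<u_n.
\]
Thus $f$ is partially hyperbolic with $E^s=E^\alpha$ and $E^u=E^\beta$, and Theorem \ref{thmA} applies.
\end{proof}

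\begin{thebibliography}{FMMV21}

\bibitem[AM21]{am}
S. Allout and K. Moghaddamfar.
\emph{On partially hyperbolic diffeomorphisms in dimension three via a notion of autonomous dynamics}.
arXiv:2110.01735, 2021.

\bibitem[BFL92]{bfl}
Y. Benoist, P. Foulon and F. Labourie.
\emph{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}.
J. Amer. Math. Soc. 5 (1992), 33--74.

\bibitem[CPRH19]{cprh}
P. D. Carrasco, E. Pujals and F. Rodriguez Hertz.
\emph{Classification of partially hyperbolic diffeomorphisms under some rigid conditions}.
arXiv:1903.09264, 2019.

\bibitem[FG83]{fg}
D. Fried and W. M. Goldman.
\emph{Three-dimensional affine crystallographic groups}.
Adv. Math. 47 (1983), 1--49.

\bibitem[FMMV21]{fmv}
E. Falbel, M. Mion-Mouton and J. M. Veloso.
\emph{Cartan connections and path structures with large automorphism groups}.
arXiv:2105.02090, 2021.

\bibitem[FV23]{fv}
E. Falbel and J. M. Veloso.
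\emph{A global invariant for path structures and second order differential equations}.
arXiv:2306.17705, 2023.

\bibitem[Ghy87]{ghys}
\'E. Ghys.
\emph{Flots d'Anosov dont les feuilletages stables sont diff\'erentiables}.
Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 251--270.

\bibitem[Kan88]{kanai}
M. Kanai.
\emph{Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations}.
Ergodic Theory Dynam. Systems 8 (1988), 215--239.

\bibitem[KR85]{kr}
R. S. Kulkarni and F. Raymond.
\emph{3-dimensional Lorentz space-forms and Seifert fiber spaces}.
J. Differential Geom. 21 (1985), 231--268.

\bibitem[Loo71]{loos}
O. Loos.
\emph{Lie transformation groups of Banach manifolds}.
J. Differential Geom. 5 (1971), 175--185.

\bibitem[LXZ26]{lxz}
M. Leguil, D. Xu and J. Zhang.
\emph{Extremal distributions of partially hyperbolic systems: the Lipschitz threshold}.
arXiv:2604.01100, 2026.

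\bibitem[Ma\~n77]{mane}
R. Ma\~n\'e.
\emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}.
Trans. Amer. Math. Soc. 229 (1977), 351--370.

\bibitem[MM22]{mm}
M. Mion-Mouton.
\emph{Partially hyperbolic diffeomorphisms and Lagrangian contact structures}.
Ergodic Theory Dynam. Systems 42 (2022). Statements and numbering refer to the version arXiv:2002.10720.

\bibitem[Pal57]{palais}
R. S. Palais.
\emph{A global formulation of the Lie theory of transformation groups}.
Mem. Amer. Math. Soc. 22 (1957).

\bibitem[Sel75]{selgrade}
J. F. Selgrade.
\emph{Isolated invariant sets for flows on vector bundles}.
Trans. Amer. Math. Soc. 203 (1975), 359--390.

\bibitem[SS74]{ss}
R. J. Sacker and G. R. Sell.
\emph{Existence of dichotomies and invariant splittings for linear differential systems I}.
J. Differential Equations 15 (1974), 429--458.

\end{thebibliography}

\end{document}
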